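\documentclass[12pt,reqno]{amsart}
\usepackage[margin=.9in,a4paper]{geometry}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tp}{\mathsf t}
\newcommand{\uq}{\mathrm U_q(\mathcal L(\mathfrak{sl}_{l+1}))}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Absence of factorization for higher rank]{Quantum groups, density matrices and braids: \\ Absence of factorization for higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The correlation functions of the integrable spin chains related to the quantum loop algebras $\uq$, and of their rational limits, are studied. For $l=1$ they factorize, that is, they can be expressed through a few functions of one and two variables. It is proved that for $l\ge2$ this is impossible with any finite number of functions of any fixed number of variables: the number of algebraically independent correlation functions on $m$ sites grows exponentially with $m$. The statement is obtained both for the family of eigenstates of finite Matsubara chains and for every individual solution of the reduced qKZ system. It holds in the rational case and for all $q$ outside a countable set. The source of the growth is a Temperley--Lieb representation of the braid group with Zariski dense image. A determinant formula which remains valid for any rank is also given.
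\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

The representation theory of quantum groups is applied to quantum integrable systems with two aims, to find the spectrum and to find the correlation functions. In rank one, the $q$-oscillator representations used to construct the $Q$-operators \cite{BLZ} serve both. Nirov and Razumov \cite{NR} obtained these representations for $\uq$ with arbitrary $l$ as degenerations of Verma modules, and named the extension of the theory of correlation functions to higher rank as an expected application.

The central fact of that theory for $l=1$ is factorization. It was observed by Boos and Korepin \cite{BK}, and proved for the infinite XXX and XXZ chains by means of the reduced quantum Knizhnik--Zamolodchikov (qKZ) equation \cite{BJMST1,BJMST2}. Its final form is the theorem of Jimbo, Miwa and Smirnov \cite{JMS}, based on the hidden Grassmann structure \cite{BJMST3}. It says that the entries of the inhomogeneous $m$-site density matrix are universal polynomials in the values $\rho(\xi_i)$ and $\omega(\xi_i,\xi_j)$ of two functions. The temperature, the magnetic field and the other Matsubara data enter only through these functions.

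For $l\ge2$ there are multiple integral formulas \cite{Koy,KY}, and the reduced qKZ equation is known \cite{BHN,RK,KNR}. For $l=2$ it was solved on two and three sites by Boos, Hutsalyuk and Nirov \cite{BHN} and by Ribeiro and Kl\"umper \cite{RK}. The three-site solution contains a new function, and evidence that it does not reduce to two-site functions is given in \cite{RK}; for other difficulties of higher rank see \cite{MS}. This leaves the possibility that a few more functions suffice. The problem of finding a set of short-range correlation functions which determine all the others is posed in \cite{BHN}. J\"urgens and Boos \cite{JB} generalized a part of the construction of \cite{BJMST1}, and recorded the existence of a factorization as an open question.

In this paper we answer the question in the negative for every $l\ge2$. We prove that among the entries of the $m$-site density matrix there are, for large $m$, at least $C_l\,2^{m/2}m^{-3/2}$ algebraically independent ones, where $C_l>0$. Finitely many functions of a fixed number of variables supply only polynomially many values. Hence no choice of such functions works.

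The definitions and the precise statement for the rational models are given in sections \ref{s:2} and \ref{s:3}. We study the Zariski closure of the set of density matrices. It is invariant under the reduced qKZ operator, even for finite chains (section \ref{s:4}), and the poles of this operator provide explicit points on it (section \ref{s:5}). These points degenerate to a solution of the differential KZ equations (section \ref{s:6}). Sending half of the variables to infinity (section \ref{s:7}), we come to a Temperley--Lieb representation of the braid group, and show that its image is Zariski dense (section \ref{s:8}). In section \ref{s:9} the result is transferred to the trigonometric models. In section \ref{s:10} we show that a determinant formula still holds for a special family of correlation functions. A connection coefficient is calculated in the appendix.

We write $n=l+1$ and $V=\bbC^n$. The matrix units are $e_{ij}$, the permutation operator on $V\otimes V$ is $P$, and $E=\sum e_{ij}\otimes e_{ij}$ is its partial transpose, so that $E^2=nE$. Subscripts show in which factors of a tensor product an operator acts. The irreducible $\mathfrak{gl}_n$-module with highest weight $\mu=\sum\mu_i\epsilon_i$ is denoted by $V_\mu$, and $\g=\mathfrak{sl}_n$.

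\section{Density matrices of finite chains}\label{s:2}

A \emph{line} is a pair $a=(\varepsilon_a,\xi_a)$ formed by a type $\varepsilon_a=\pm1$ and a spectral parameter $\xi_a\in\bbC$. It carries a copy $V_a$ of $V$, considered as the vector representation or as its dual according to the type. The $R$-matrices
\begin{equation}\label{R}
R_{ab}=\begin{cases}\xi_a-\xi_b+P_{ab}, & \varepsilon_a=\varepsilon_b,\\ \xi_a-\xi_b+n/2-E_{ab}, & \varepsilon_a\ne\varepsilon_b,\end{cases}
\end{equation}
satisfy the Yang--Baxter equation. The dual line is $a^\vee=(-\varepsilon_a,\xi_a-n/2)$. If $R_{ab}$ is invertible, then $R_{a^\vee b}$ is a nonzero multiple of the transpose of $R_{ab}^{-1}$ in the space $V_a$.

Fix a diagonal matrix $K$ with positive entries. It describes the external fields, and $K=1$ is allowed. A (Matsubara) \emph{chain} is a finite, possibly empty, sequence of lines $b_1,\dots,b_r$. Its monodromy and transfer matrices are
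\[
T_a=R_{ab_1}\cdots R_{ab_r}K_a^{\varepsilon_a},\qquad \tau_a=\tr_aT_a .
\]
We have $R_{ab}T_aT_b=T_bT_aR_{ab}$, and the operators $\tau_a$ commute.

By a \emph{state} we mean a chain together with a joint eigenvalue $\Lambda(a)$ of the $\tau_a$ whose generalized eigenspace is one-dimensional. Let $\Psi$ and $\Psi^*$ be the right and left eigenvectors, normalized by $\Psi^*\Psi=1$, and put $\langle O\rangle=\Psi^*O\Psi$. For each type, $\Lambda(a)$ is a nonzero polynomial in $\xi_a$, since $\tr K^{\pm1}\ne0$. The density matrix of the state on the lines $1,\dots,m$ is
\begin{equation}\label{D}
D_m(\xi_1,\dots,\xi_m)=\frac{\langle T_1\cdots T_m\rangle}{\Lambda(1)\cdots\Lambda(m)}\in\End(V^{\otimes m}).
\end{equation}
Its entries are the inhomogeneous correlation functions. Unless otherwise stated, the lines $1,\dots,m$ are of type $+1$. With $\check R_j=P_{j,j+1}R_{j,j+1}$ we have the exchange relations
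\begin{equation}\label{ex}
\check R_j\,D_m(\dots,\xi_j,\xi_{j+1},\dots)=D_m(\dots,\xi_{j+1},\xi_j,\dots)\,\check R_j
\end{equation}
and the reduction relations
\begin{equation}\label{red}
\tr_1D_m=D_{m-1}(\xi_2,\dots,\xi_m),\qquad \tr_mD_m=D_{m-1}(\xi_1,\dots,\xi_{m-1}),\qquad D_0=1.
\end{equation}

Denote by
\[
X_m\subset\bbC^m\times\End(V^{\otimes m})
\]
the Zariski closure of the set of points $(\xi;\,cD_m(\xi))$. Here $c\in\bbC$, the state is arbitrary, and $\xi$ is any point where the denominator of \eqref{D} is nonzero. The equations of $X_m$ are the relations between correlation functions which hold in all states.

\section{Reduced qKZ equation and the factorization problem}\label{s:3}

Let the line $m$ be of either type, and let $\tp$ denote the transposition in $V_m$. Put $L=R_{1m}R_{2m}\cdots R_{m-1,m}$ and define
\begin{equation}\label{H}
H(F)=L^\tp\,(FL^{-1})^\tp,\qquad F\in\End(V^{\otimes m}).
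\end{equation}
Apply this map first for the line $m=(+1,\xi_m)$ and then for the line $m^\vee$. With $v_j=\xi_j-\xi_m$, the two operators $L$ are
\[
L=(v_1+P_{1m})\cdots(v_{m-1}+P_{m-1,m}),\qquad \bar L=(v_1+n-E_{1m})\cdots(v_{m-1}+n-E_{m-1,m}).
\]
Since $\bar LL^\tp=\prod_jv_j(v_j+n)$, the composition is
\begin{equation}\label{A}
A(F)=\frac{\bar L^\tp\big(L^\tp(FL^{-1})^\tp L^\tp\big)^\tp}{\prod_{j=1}^{m-1}v_j(v_j+n)} .
\end{equation}
It is regular when no $v_j$ belongs to $\{0,\pm1,-n\}$. The reduced qKZ equation is
\begin{equation}\label{rqkz}
D_m(\xi_1,\dots,\xi_{m-1},\xi_m-n)=A\big(D_m(\xi_1,\dots,\xi_m)\big).
\end{equation}

A \emph{solution of the reduced qKZ system} is a sequence of meromorphic functions $D_m$ on $\bbC^m$ which satisfy \eqref{ex}, \eqref{red} and \eqref{rqkz} and have no pole along the hyperplane $\xi_{m-1}=\xi_m$. Up to conventions, these are among the properties by which the ground state of the infinite chain is described in \cite{BHN,RK,KNR,JB}. Their derivation there involves a heuristic zero temperature limit, and we take them as a definition. No asymptotic condition is imposed.

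Our main result involves the numbers
\begin{equation}\label{N}
N_s=\binom{2s+l}{s}-\binom{2s+l}{s-1}=\frac{l+1}{s+l+1}\binom{2s+l}{s}.
\end{equation}

\begin{theorem}\label{t:1}
Let $l\ge2$, $s\ge1$ and $m\ge4s+2l$.

{\rm(a)} For any $K$ we have $\dim X_m\ge m+N_s$.

{\rm(b)} For any solution of the reduced qKZ system, at least $N_s-1$ entries of $D_m$ are algebraically independent over $\bbC(\xi_1,\dots,\xi_m)$.
\end{theorem}

Let us explain why this excludes factorization. Suppose that there is a rational map $\mathcal P(\xi;y_1,\dots,y_p)$, independent of the state, such that for each state and generic $\xi$ the matrix $D_m(\xi)$ is a value of $\mathcal P(\xi;\cdot)$. Then $\dim X_m\le m+p+1$, and part (a) gives $p\ge N_s-1$. By part (b), the same inequality holds if the entries of a single solution are algebraic over a field generated by $\xi_1,\dots,\xi_m$ and any $p$ functions. For $s=\lfloor(m-2l)/4\rfloor$ the number $N_s$ is of order $2^{m/2}m^{-3/2}$. On the other hand, finitely many functions of at most $k$ variables have only $O(m^k)$ values $f(\xi_{i_1},\dots,\xi_{i_k})$. The count remains polynomial if polynomially many derivatives and shifts of the arguments are admitted.

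The proof occupies sections \ref{s:4}--\ref{s:8}, and we treat both parts together. For a solution of the reduced qKZ system we again denote by $X_m$ the Zariski closure of the set of points $(\xi;cD_m(\xi))$. Since $\tr D_m=1$, its dimension exceeds the transcendence degree in part (b) by $m+1$. Thus in both cases we have to prove that $\dim X_m\ge m+N_s$. By \eqref{red}, the map $\tr_m$ sends $X_m$ onto a dense subset of $X_{m-1}\times\bbC$. Therefore it suffices to consider $m=4s+2l$.

\section{Invariance of the variety of density matrices}\label{s:4}

The density matrix of a finite chain does not satisfy \eqref{rqkz}. We show that the variety $X_m$ is nevertheless invariant under $A$. Let $X_m^\varepsilon$ be defined as $X_m$, but with the last line of type $\varepsilon$.

We begin with the discrete functional equation of Aufgebauer and Kl\"umper \cite{AK}, see also \cite{RK,KNR}. Assume that the first line of the chain, denoted by $0$, is a copy of the line $m$, and that $T_m$ is invertible. Write $T_a=R_{a0}T'_a$, where $T'_a$ is the monodromy matrix of the rest of the chain. Then $T_m=P_{m0}T'_m=T'_0P_{m0}$. Hence
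\[
\tau_m=T'_0,\qquad T_m=\tau_mP_{m0},\qquad T_{m^\vee}=c\,(T_m^{-1})^\tp=c\,E_{m0}\,\tau_m^{-1},\qquad c\ne0,
\]
and $\Lambda(m^\vee)=c/\Lambda(m)\neq0$. Put $T'=T'_1\cdots T'_{m-1}$ and $L_0=R_{10}\cdots R_{m-1,0}$. We have
\[
T_1\cdots T_{m-1}=L_0T',\qquad L_0T'\tau_m=\tau_mT'L_0,\qquad L_0P_{m0}=P_{m0}L,\qquad L_0E_{m0}=L^\tp E_{m0}.
\]
With $G=\langle T'P_{m0}\rangle$ these relations give
\[
\langle T_1\cdots T_{m-1}T_m\rangle=\Lambda(m)\,GL,\qquad \langle T_1\cdots T_{m-1}T_{m^\vee}\rangle=\Lambda(m^\vee)\,L^\tp G^\tp .
\]
Thus, for such a chain, the density matrix on the lines $1,\dots,m-1,m^\vee$ is $H(D_m)$.

Now take an arbitrary state, with the space of the chain denoted by $\mathcal W$. Let $\xi$ be generic, and let the line $m$ be of type $\varepsilon$. Add at the beginning of the chain two lines
\[
0=(\varepsilon,\xi_m),\qquad 0'=(-\varepsilon,\ \xi_m+n/2+\delta).
\]
First let $\delta=0$. With $u=\xi_a-\xi_m$ we have
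\[
R_{a0}R_{a0'}=\begin{cases}(u+P_{a0})(u-E_{a0'}), & \varepsilon_a=\varepsilon,\\ (u+n/2-E_{a0})(u-n/2+P_{a0'}), & \varepsilon_a=-\varepsilon.\end{cases}
\]
Let $\varsigma\in V_0\otimes V_{0'}$ span the image of $E_{00'}$. On $V_a\otimes\varsigma$ we have $E_{a0'}=P_{a0}$ and $P_{a0'}=E_{a0}$, so the two products act there as the scalars $u^2-1$ and $u^2-n^2/4$. Hence $\varsigma\otimes\mathcal W$ is invariant under the new monodromy matrices, which act on it as scalar multiples of the old ones.

For $a=m$ the product equals $-P_{m0}E_{m0'}=-E_{00'}P_{m0}$. Therefore the new transfer matrix $\tau_m$ vanishes on the quotient by $\varsigma\otimes\mathcal W$, while its eigenvalue on $\varsigma\otimes\Psi$ is $-\Lambda(m)\ne0$. It follows that $\varsigma\otimes\Psi$ defines a state of the new chain, with the same matrix $D_m(\xi)$.

This state corresponds to a simple eigenvalue of some linear combination of transfer matrices. So it extends continuously to a state for small $\delta$, with a density matrix $D_m^\delta(\xi)$. For small $\delta\ne0$ the operator $R_{m0'}=-\delta-E_{m0'}$, and hence $T_m$, is invertible. By the first part of the argument,
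\[
\big(\xi_1,\dots,\xi_{m-1},\xi_m-n/2;\ H(D^\delta_m(\xi))\big)\in X_m^{-\varepsilon}.
\]
We let $\delta\to0$ and pass to the closure. This shows that $H$ maps $X_m^\varepsilon$ to $X_m^{-\varepsilon}$ wherever $L$ is invertible. Applying this twice we obtain the following statement, which for a solution of the reduced qKZ system is immediate from \eqref{rqkz}.

\begin{proposition}\label{p:1}
If $(\xi;F)\in X_m$ and no $v_j$ belongs to $\{0,\pm1,-n\}$, then the point $(\xi_1,\dots,\xi_{m-1},\xi_m-n;\,A(F))$ lies in $X_m$.
\end{proposition}

\section{Poles of the reduced qKZ operator}\label{s:5}

Next we calculate the residue of $A(D_m)$ at $v_{m-1}=0$. Relations of this kind between $D_m$ and $D_{m-2}$ are the starting point of \cite{BJMST1} and \cite{JB}.

At $v_{m-1}=0$ we have $L=P_{m-1,m}L'$ and $L^\tp=E_{m-1,m}L'$, where $L'=R_{1,m-1}\cdots R_{m-2,m-1}$. Since $E$ has rank one, $L^\tp GL^\tp=\tr_{m-1,m}(L^\tp G)\,L^\tp$ for any $G$. Together with the identity $\tr_m(G_1^\tp G_2^\tp)=\tr_m(G_1G_2)$ this gives
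\[
\big(L^\tp(FL^{-1})^\tp L^\tp\big)^\tp=\tr_{m-1,m}(LFL^{-1})\,L .
\]
By \eqref{ex}, $LD_mL^{-1}$ is the density matrix in which the line $m$ is moved to the first place. Hence $\tr_{m-1,m}(LD_mL^{-1})=D_{m-2}$ by \eqref{red}. At a generic point of the hyperplane $v_{m-1}=0$ the function $D_m$ is regular, and we obtain
\begin{equation}\label{B}
\lim_{v_{m-1}\to0}v_{m-1}A(D_m)=B(D_{m-2}),\qquad B(Z)=\frac{\bar L^\tp ZL}{n\prod_{j=1}^{m-2}v_j(v_j+n)}\bigg|_{\xi_m=\xi_{m-1}} .
\end{equation}
The set $X_m$ is closed and is invariant under rescaling of the matrix component. So Proposition \ref{p:1} and \eqref{B} give the implication
\begin{equation}\label{impl}
(\xi_1,\dots,\xi_{m-2};Z)\in X_{m-2}\ \Longrightarrow\ (\xi_1,\dots,\xi_{m-1},\xi_{m-1}-n;\,B(Z))\in X_m,
\end{equation}
first for $Z=cD_{m-2}$ and generic $\xi$, and then, by passing to the closure, wherever $B$ is regular. Note that
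\begin{equation}\label{Blim}
B(Z)\to Z\otimes\Theta\quad\text{as }v_1,\dots,v_{m-2}\to\infty,\qquad\text{where }\Theta=P-1/n .
\end{equation}

For even $m$ we now define sets $Y_m$ which do not refer to any state or solution. Put $Y_0=\bbC$. Take a point $(\xi_1,\dots,\xi_{m-2};Z)\in Y_{m-2}$ and a number $\xi_{m-1}$ such that $\xi_j-\xi_{m-1}\notin\bbZ$ for $j\le m-2$. Let $A_r$ be the operator $A$ at $\xi_m=\xi_{m-1}-rn$, and put
\begin{equation}\label{F}
F_1=B(Z),\qquad F_{r+1}=A_r(F_r).
\end{equation}
The set $Y_m$ consists of all the points $(\xi_1,\dots,\xi_{m-1},\xi_{m-1}-rn;\,F_r)$, $r\ge1$. It is invariant under rescaling of the matrix component. Proposition \ref{p:1} and \eqref{impl} give the following by induction.

\begin{proposition}\label{p:2}
In both cases of Theorem \ref{t:1} we have $Y_m\subset X_m$.
\end{proposition}

\section{Degeneration to the KZ equations}\label{s:6}

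We regard $\End(V^{\otimes m})$ as the $m$-th tensor power of the adjoint representation of $\mathfrak{gl}_n$. Let $\Omega=\sum e_{ij}\otimes e_{ji}$. It acts on a component $V_\nu\subset V_\lambda\otimes V_\mu$ as $(c_\nu-c_\lambda-c_\mu)/2$, where $c_\mu=\sum_i\mu_i(\mu_i+n+1-2i)$. For the module $\g$ the last number equals $2n$. Hence, on $\mathfrak{gl}_n\otimes\mathfrak{gl}_n$ with the Hilbert--Schmidt norm, $\Omega$ is self-adjoint and
\begin{equation}\label{pos}
\Omega+2n\ge0,\qquad(\Omega+2n)\Theta=0.
\end{equation}
Here $\Theta$ is the invariant element of $\g\otimes\g$ defined in \eqref{Blim}. The KZ equations for a function with values in $\g^{\otimes r}$ are
\begin{equation}\label{KZ}
\nabla_j\psi=0,\qquad\nabla_j=\frac{\partial}{\partial z_j}+h\sum_{i\ne j}\frac{\Omega_{ij}}{z_j-z_i},\qquad j=1,\dots,r.
\end{equation}
The operators $\nabla_j$ commute. Unless otherwise stated, $h=1/n$.

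Given a solution $\psi$, add two more points $z_a$, $z_b$ and two more factors $\g$. By \eqref{pos}, the largest exponent of the equation in $z_b$ at the singular point $z_a$ is $2nh$. So this equation has a unique solution of the form
\begin{equation}\label{iota}
\iota\psi=(z_b-z_a)^{2nh}\big(\psi\otimes\Theta+O(z_b-z_a)\big).
\end{equation}
It is obtained from the vector $\psi(z_1,\dots,z_r)$ by a linear operator which commutes with $\g$ and is holomorphic in $z_1,\dots,z_r$, also where some of these points coincide. If we apply to $\iota\psi$ one of the operators $\nabla_j$, $j\le r$, or $\nabla_a+\nabla_b$, we obtain another solution of the equation in $z_b$. It is $O((z_b-z_a)^{2nh+1})$, because $\Theta$ is invariant, and therefore it vanishes. Thus $\iota\psi$ satisfies all the KZ equations. We put
\[
\psi_0=1,\qquad\psi_m=\iota\psi_{m-2}.
\]
We consider this function at the points $z$ for which $\operatorname{Im}z_1<\operatorname{Im}z_3<\dots<\operatorname{Im}z_{m-1}$ and all $z_{2j-1}-z_{2j}$ are real and positive, continuing \eqref{iota} along horizontal rays.

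We claim that for each such $z$ there are points $(\xi;F)\in Y_m$, depending on a parameter $\varrho\to+\infty$, such that
\begin{equation}\label{lim}
\xi/\varrho\to z,\qquad F\to\psi_m(z).
\end{equation}
Assume this for $m-2$. Take $\xi_{m-1}=\varrho z_{m-1}$, consider the sequence \eqref{F}, and put $Z=\psi_{m-2}(z_1,\dots,z_{m-2})$. By \eqref{Blim}, $F_1\to Z\otimes\Theta$.

The operator $A$ is a rational function of the variables $w_j=1/v_j$, regular for $w_j\ne\pm1,-1/n$. Its term linear in $w_j$ sends $F$ to
\[
(E_{jm}F^\tp)^\tp+(F^\tp E_{jm})^\tp-P_{jm}F-FP_{jm}=-\Omega_{jm}F,
\]
so that
\begin{equation}\label{Aexp}
A=1-\sum_jw_j\Omega_{jm}+O(|w|^2).
\end{equation}
For $A_r$ we have $w_{m-1}=1/(rn)$, while the other $w_j$ are $O(1/\varrho)$ uniformly in $r$. Therefore $A_r=a_r+O(1/\varrho)$, where $a_r$ is the operator \eqref{A} for two sites, acting in the last two factors. A direct calculation, which agrees with equation (4.20) of \cite{BHN}, gives
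\[
a_r(\Theta)=\lambda_r\Theta,\qquad\lambda_r=\frac{(r+1)^2n^2-1}{r^2n^2-1}.
\]
By \eqref{Aexp}, $\lambda_r^{-1}a_r=1-(\Omega_{m-1,m}+2n)/(rn)+O(r^{-2})$. By \eqref{pos}, the norm of this operator is at most $1+Cr^{-2}$. Hence the matrices $G_r=F_r/(\lambda_1\cdots\lambda_{r-1})$ satisfy
\[
\|G_{r+1}-Z\otimes\Theta\|\le(1+Cr^{-2}+C/\varrho)\,\|G_r-Z\otimes\Theta\|+C/\varrho .
\]
Put $t_0=(z_{m-1}-z_m)/n$. For $r\le t_0\varrho$ it follows that
\begin{equation}\label{est}
\|G_r-Z\otimes\Theta\|\le C'r/\varrho+o(1).
\end{equation}

Fix a small $\delta>0$. For $t=r/\varrho\in[\delta,t_0]$, equation \eqref{Aexp} gives $G_{r+1}-G_r=\varrho^{-1}(\mathsf M(t)+o(1))G_r$ uniformly, where
\[
\mathsf M(t)=-\frac{\Omega_{m-1,m}+2n}{nt}-\sum_{j=1}^{m-2}\frac{\Omega_{jm}}{z_j-z_{m-1}+nt}.
\]
This is Euler's scheme for the equation $g'=\mathsf Mg$. By \eqref{KZ} and \eqref{iota}, the function
\[
g(t)=(nt)^{-2}\psi_m(z_1,\dots,z_{m-1},z_{m-1}-nt)=Z\otimes\Theta+O(t)
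\]
solves this equation. By \eqref{pos}, the evolution operator from $\delta$ to $t_0$ is bounded uniformly in $\delta$. So \eqref{est} implies that $\limsup\|G_{\lfloor t_0\varrho\rfloor}-g(t_0)\|\le C''\delta$. As $\delta$ is arbitrary, \eqref{lim} is proved.

Consider the Zariski closure of the set of triples $(y,y\xi,F)$ with $y\in\bbC^\times$ and $(\xi;F)\in Y_m$. Its fibre over $y=0$ has dimension at most $\dim\overline Y_m$. By \eqref{lim}, this fibre contains the points $(z;c\psi_m(z))$ for all the above $z$. Polynomial relations persist under analytic continuation. So the fibre contains, over every $z$ with distinct coordinates, all multiples of the values of all branches of $\psi_m$.

For a solution $\psi$ of the KZ equations, consider the set of all multiples of all its branches as a subset of the space of local solutions. Denote by $d(\psi)$ the dimension of the Zariski closure of this set. We have proved the following.

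\begin{proposition}\label{p:3}
$\dim\overline Y_m\ge m+d(\psi_m)$.
\end{proposition}

\section{Sending points to infinity}\label{s:7}

From now on $n\ge3$. We write $[\mu_1,\mu_2]$ for the weight $\mu_1\epsilon_1+\mu_2\epsilon_2-(\mu_1+\mu_2)\epsilon_n$, where $\mu_1\ge\mu_2\ge0$. We say that the passage from $\mu=[\mu_1,\mu_2]$ to $\nu=\mu+\epsilon_i-\epsilon_n$ is a \emph{step} if either $i=1$, or $i=2$ and $\mu_1=\mu_2+1$. For a step, $V_\nu$ occurs in $V_\mu\otimes\g$ exactly once.

Let $M=\g^{\otimes r}$. Consider the KZ equations in the variables $z_1,\dots,z_r,w$ with values in
\[
\Hom_\g(V_\mu,M\otimes\g)=\Hom_\g(V_\mu\otimes\g,M),
\]
where $\g$ is identified with its dual by the trace form. Restriction to $V_\nu$ defines a map $\mathrm{pr}$ from this space to $\Hom_\g(V_\nu,M)$.

At infinity the equation in $w$ has the form $w\partial_w\psi=(-h\sum_j\Omega_{j,r+1}+O(1/w))\psi$. Its leading coefficient is diagonalizable. On the part corresponding to a component $V_{\nu'}\subset V_\mu\otimes\g$ it has the eigenvalue $e(\nu')=h(c_{\nu'}+2n-c_\mu)/2$. With $\ell_i=\mu_i-i+1$ we have
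\[
e(\mu+\epsilon_i-\epsilon_j)=h(\ell_i-\ell_j+n+1)\quad(i\ne j),\qquad e(\mu)=hn .
\]
The largest exponent is $e(\mu+\epsilon_1-\epsilon_n)$. For a step it either equals $e(\nu)$, or exceeds it by
\begin{equation}\label{key}
2h=2/n<1 .
\end{equation}
So no exponent exceeds $e(\nu)$ by a positive integer. Consequently the adjoint equation has a unique solution of the form
\[
\Pi=w^{-e(\nu)}\big(\mathrm{pr}+\Pi_1w^{-1}+\Pi_2w^{-2}+\cdots\big),
\]
and a solution of this form with zero leading coefficient vanishes. The $\Pi_j$ are polynomials in $z_1,\dots,z_r$, and the series converges for $|w|>\max|z_j|$. For a solution $\psi$, the function $\pi\psi=\Pi\psi$ does not depend on $w$. The linear map $\pi$ has three properties.

First, $\pi\psi$ satisfies the KZ equations in $z_1,\dots,z_r$. Indeed, applying one of the KZ operators for $r$ points to $\Pi\psi$, we obtain $\Pi'\psi$, where $\Pi'$ is a series of the same form. It solves the adjoint equation, since $\Pi'\psi$ is independent of $w$ for all $\psi$. Its leading coefficient is zero, since $\mathrm{pr}$ commutes with $\Omega_{ij}$ for $i,j\le r$. So $\Pi'=0$.

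Second, $\Pi$ is single-valued in $z_1,\dots,z_r$. Therefore every branch of $\pi\psi$ is the image of a branch of $\psi$, and
\begin{equation}\label{dd}
d(\pi\psi)\le d(\psi).
\end{equation}

Third, $\pi\iota=\iota\pi$ if the point $w$ is not one of the two points $z_a$, $z_b$ created by $\iota$. Indeed, by uniqueness, at $z_a=z_b$ the operator $\Pi$ sends $\psi\otimes\Theta$ to $\Pi\psi\otimes\Theta$. Hence $\pi\iota\psi$ has the asymptotics \eqref{iota} which characterizes $\iota\pi\psi$.

Now let $m=2k$, where $k=2s+l$, and take the sequence of $k$ steps
\[
[0,0]\to[1,0]\to[1,1]\to[2,1]\to\dots\to[s,s]\to[s+1,s]\to\dots\to[s+l,s].
\]
The values of $\psi_m$ are invariant tensors, so we can start with $\mu=[0,0]$. Send $z_2,z_4,\dots,z_m$ to infinity in turn along their horizontal rays, applying the corresponding maps $\pi$. By the third property the result is $\chi_k$, where
\[
\chi_0=1,\qquad\chi_j=\pi\iota\chi_{j-1},
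\]
and here $\pi$ removes the point $z_b$ which has just been created by $\iota$.

Let us show that $\chi_j\ne0$. For a step $\mu\to\nu$ we have $\pi\iota\chi=S\chi$, where
\[
S\colon\Hom_\g(V_\mu,M)\to\Hom_\g(V_\nu,M\otimes\g)
\]
is a linear operator depending on $z_a$ and on the old points. It is holomorphic in the old points throughout the half-plane below $z_a$, also where they coincide. It suffices to prove that $S$ is injective when all the old points equal some $z_0$, for then it is injective generically. In this case the equation in $z_b$ has only the singular points $z_0$, $z_a$ and $\infty$, and it is natural with respect to the module $M$. An affine change of variable moves these points to $0$, $1$ and $\infty$, and the ray to a path homotopic to $(1,\infty)$. Therefore
\[
S(f)=(z_a-z_0)^{2nh-e(\nu)}\,\gamma\,(f\otimes1)|_{V_\nu},
\]
where the number $\gamma$ depends only on $\mu$, $\nu$ and $h$. It is calculated in the appendix:
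\begin{equation}\label{gamma}
\gamma=\frac{\gamma_i(\mu)\,\bar\gamma(\mu+\epsilon_i)}{\bar\gamma(\epsilon_1)},
\end{equation}
where, for any dominant weight $\mu$,
\begin{equation}\label{gi}
\begin{aligned}
\gamma_i(\mu)&=\Gamma(1+nh)\prod_{j=1}^n\frac{\Gamma(1+h(\ell_i-\ell_j))}{\Gamma(1+h(\ell_i-\ell_j+1))},\\
\bar\gamma(\mu)&=\Gamma(1+nh)\prod_{j=1}^n\frac{\Gamma(1+h(\ell_j-\ell_n))}{\Gamma(1+h(\ell_j-\ell_n+1))}.
\end{aligned}
\end{equation}
For a step, all the arguments of the gamma functions in \eqref{gamma} are at least $1-2h$, which is positive by \eqref{key}. So $\gamma>0$. A nonzero $f$ is injective, and hence $S(f)\ne0$. Taking into account \eqref{dd}, we arrive at the following.

\begin{proposition}\label{p:4}
For $m=2k=4s+2l$ there is a nonzero solution $\chi$ of the KZ equations with values in $\Hom_\g(V_{[s+l,s]},\g^{\otimes k})$ such that $d(\psi_m)\ge d(\chi)$.
\end{proposition}

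\section{Interpretation in terms of the Temperley--Lieb algebra}\label{s:8}

The last coordinate of the weight $[s+l,s]$ is $-k$. So a vector of this weight in $\g^{\otimes k}$ is a combination of tensor products of $e_{1n}$ and $e_{2n}$. On such products $\Omega_{ij}$ acts as the transposition of the two factors plus the identity. The highest vectors among their combinations are those killed by $e_{12}$. They form the irreducible representation of the symmetric group with the diagram $(s+l,s)$, of dimension $N_s$.

The braid group on $k$ strands acts on the corresponding space $\mathcal S$ of local solutions. Scalar factors do not affect $d(\chi)$, and we drop the identity in $\Omega_{ij}$. Put $x=\exp(\pi\sqrt{-1}\,h)$ and $\beta=x+x^{-1}$. For generic $h$, by Kohno's theorem \cite{Koh}, the generators of the braid group act as $\sigma_i=x^{-1}-U_i$, where
\[
U_i^2=\beta U_i,\qquad U_iU_{i\pm1}U_i=U_i,
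\]
and $\mathcal S$ is the standard module over the Temperley--Lieb algebra. Its basis consists of the planar diagrams on $k$ points with $s$ arcs and $l$ through lines.

At $h=1/n$ we have $x^{2(l+1)}=1$ and $x\ne\pm1$. A standard module with this property is called critical, and it is irreducible, see \cite{RS}. By continuity in $h$, the monodromy representation at $h=1/n$ has the same character, and hence is isomorphic to it. Note that $\beta=2\cos(\pi/n)\ne0$, so $p_i=U_i/\beta$ are projectors. They are conjugate under the braid group.

We prove that the braids together with the scalars generate a Zariski dense subgroup of $\mathrm{GL}(\mathcal S)$. The method is the two-eigenvalue argument of Freedman, Larsen and Wang \cite{FLW}. Their theorem and that of Kuperberg \cite{Kup} concern other modules at roots of unity and exclude $n=3,4,6$, so we give the details.

Let $\mathcal H$ be the connected algebraic group generated by the scalars and the subgroups $\{1+(t-1)p_i\mid t\in\bbC^\times\}$. It contains $\sigma_i$, which corresponds to $t=-x^2$. As $\mathcal H$ acts irreducibly, its Lie algebra is $\bbC\oplus\mathfrak h$ with $\mathfrak h$ semisimple. Suppose that $\mathfrak h$ is a sum of two nonzero ideals, so that $\mathcal S$ is a tensor product. Since $p_1$ has only two eigenvalues, it acts in one factor only. All $p_i$ then act in the same factor, which contradicts irreducibility. So $\mathfrak h$ is simple.

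We use the following classical result, see Serre \cite{Ser}. Let a simple Lie algebra $\mathfrak h$ act irreducibly on $\mathcal S$, and let a semisimple element of $\mathfrak h$ have exactly two eigenvalues on $\mathcal S$. Then one of the following holds:
\begin{enumerate}
\item $\mathfrak h=\mathfrak{sl}(\mathcal S)$;
\item $\mathfrak h$ is orthogonal or symplectic, $\mathcal S$ is the vector or a spin representation, and the two eigenspaces have equal dimensions;
\item $\mathfrak h=\mathfrak{sl}(W)$, $\mathcal S=\bigwedge^jW$ with $2\le j\le\dim W-2$, and the element has an eigenspace of codimension one in $W$.
\end{enumerate}
We apply this to the traceless part of $p_1$.

The image of $p_i$ is spanned by the diagrams with the arc $(i,i+1)$. No diagram has both arcs $(1,2)$ and $(2,3)$, and a diagram beginning with two through lines has neither. So the rank of $p_1$ is less than $N_s/2$, which excludes case (2).

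In case (3), after replacing $W$ by its dual if necessary, each $p_i$ is the derivation of $\bigwedge^jW$ induced by a rank one projector $y_i\otimes\phi_i$ of $W$. The image of $p_1$ is $y_1\wedge\bigwedge^{j-1}\ker\phi_1$. On this space $p_1p_2p_1$ is the sum of a scalar and the derivation induced by the diagonal block of $y_2\otimes\phi_2$ on $\ker\phi_1$. Since $p_1p_2p_1=\beta^{-2}p_1$ and $1\le j-1<\dim\ker\phi_1$, this block is a scalar. Its rank is at most one, so it is zero. Thus $y_2$ is proportional to $y_1$, or $\phi_2$ is proportional to $\phi_1$. Accordingly $p_1$ and $p_2$ have the same image or the same kernel. Conjugation by $\sigma_1\cdots\sigma_{k-1}$ sends $p_i$ to $p_{i+1}$, so this image or kernel is common to all $p_i$. This contradicts irreducibility. We conclude that $\mathcal H=\mathrm{GL}(\mathcal S)$.

Let $\mathcal G$ be the Zariski closure of the group generated by the scalars and the braids. The eigenvalues $1$ and $-x^{\pm2}$ of $\mathrm{Ad}\,\sigma_i$ are distinct, because $n\ge3$. Hence the Lie algebra of $\mathcal G$ is the sum of its intersections with the three eigenspaces, and is normalized by every $1+(t-1)p_i$. It is therefore an ideal of $\mathfrak{gl}(\mathcal S)$. So either $\mathcal G=\mathrm{GL}(\mathcal S)$, or the image of the braid group in $\mathrm{PGL}(\mathcal S)$ is finite.

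To exclude the second possibility, let $f_j$, $1\le j\le n-1$, be the diagram with the arcs $(1,2),\dots,(2s-3,2s-2)$ and $(2s-2+j,\,2s-1+j)$, and put $U'_j=U_{2s-2+j}$. Then $U'_jf_j=\beta f_j$, $U'_jf_{j\pm1}=f_j$, and $U'_jf_i=0$ for $|i-j|>1$. The nonzero vector
\[
\sum_{j=1}^{n-1}(-1)^j\sin(\pi j/n)\,f_j
\]
is killed by $U'_1,\dots,U'_{n-1}$ and lies in the sum of their images. So $\mathcal S$ is not semisimple over the subgroup generated by the corresponding braids, and the projective image of this subgroup is infinite.

Thus $\mathcal G=\mathrm{GL}(\mathcal S)$. This group is connected, so the closure is the same if we use only pure braids, which form a subgroup of finite index.

\begin{proposition}\label{p:5}
For every nonzero $\chi\in\mathcal S$ we have $d(\chi)=N_s$.
\end{proposition}

Propositions \ref{p:2}--\ref{p:5} give $\dim X_m\ge\dim\overline Y_m\ge m+N_s$ for $m=4s+2l$. This completes the proof of Theorem \ref{t:1}.

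\section{Quantum loop algebras $\uq$}\label{s:9}

For the trigonometric models a line carries a multiplicative spectral parameter $x_a$ and the first fundamental representation of $\uq$ or its dual. With $\kappa_q=q-q^{-1}$, the $R$-matrix for two lines of type $+1$ is
\[
R_{ab}=\kappa_q^{-1}(x_a/x_b-1)\,\mathcal R_{ab}+P_{ab},\qquad\mathcal R=\sum_{i,j}q^{\delta_{ij}}e_{ii}\otimes e_{jj}+\kappa_q\sum_{i<j}e_{ij}\otimes e_{ji}.
\]
The other three follow from the crossing relations, see \cite{KNR}. Put $x_a=1+\kappa_q\xi_a$. In a suitable normalization all four are rational in $q$, $\xi_a$ and $\xi_b$, are regular at $q=1$, and coincide there with \eqref{R}.

States, density matrices, the variety $X_m$ and the map $H$ are defined as before. The operator $\bar L$ is still proportional to $(L^\tp)^{-1}$. The second dual of a line with parameter $x$ is the line with parameter $q^{-2n}x$, up to conjugation by a diagonal matrix whose entries are powers of $q$. We include this conjugation in $A$. Solutions of the reduced qKZ system are now meromorphic functions of the $\log x_j$, and algebraic independence is understood over $\bbC(x_1,\dots,x_m)$.

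The points used in the rational case can be deformed. A state at $q=1$ corresponds to a simple eigenvalue of a linear combination of transfer matrices. This eigenvalue continues to an algebraic function of $q$ and remains simple for all but finitely many $q$. So each point $(\xi;cD_m(\xi))$ is the value at $q=1$ of an algebraic function of $q$ which lies in the trigonometric $X_m$ for all but finitely many $q$.

For a solution of the reduced qKZ system, the calculation of section \ref{s:5} remains valid. It uses only \eqref{ex}, \eqref{red}, the equality $R_{ab}=P_{ab}$ at $x_a=x_b$, and the fact that $(L^\tp)^{-1}$ has a simple pole at $x_{m-1}=x_m$. The resulting maps $A$ and $B$ are rational in $q$ and reduce at $q=1$ to \eqref{A} and \eqref{B}. So each point of $Y_m$ is the value at $q=1$ of a rational function of $q$ which, for all but finitely many $q$, lies in $X_m$ for every solution.

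In either case, by the rational result we can choose $m+N_s$ coordinates which satisfy no polynomial relation on the undeformed points. For each degree, choose finitely many of these points such that the matrix of values of the monomials up to this degree in the chosen coordinates is invertible. After the deformation its determinant is a nonzero algebraic function of $q$. Hence a relation of this degree can hold on $X_m$ only for finitely many $q$. Taking the union over all degrees and all $s$, we obtain the following.

\begin{theorem}\label{t:2}
Fix $l\ge2$ and $K$. For all $q$ outside a countable set, both statements of Theorem \ref{t:1} hold for the models related to $\uq$.
\end{theorem}

In \cite{JMS} the left and right eigenvectors may belong to different twists. Admitting this only enlarges the family of density matrices, so the bound of part (a) applies to that family as well.

\section{What remains of the determinant formula}\label{s:10}

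Our theorems do not say that the correlation functions are unrelated. We show that for any $l$, and for both kinds of $R$-matrices, some of them are determinants of a two-site function. For two generic lines $a$ and $c$ put
\[
J(a,c)=\tr_{ac}\big(R_{ac}^{-1}(\partial_cR_{ac})\,T_aT_c\big),
\]
where $\partial_c$ is the derivative in the spectral parameter of $c$. This is essentially Pozsgay's generating function of the generalized currents \cite{Poz}; on the use of currents for correlation functions see also \cite{Fuk}. The argument below extends the one known for products of two currents \cite{Zam,PJT}.

With $\mathcal M=R_{ac}R_{bc}$ we have
\[
\tr_{abc}\big(\mathcal M^{-1}(\partial_c\mathcal M)\,T_aT_bT_c\big)=J(a,c)\,\tau_b+\tau_a\,J(b,c).
\]
Conjugation by $R_{ab}$ under the trace shows that the left hand side is symmetric in $a$ and $b$. Fix a state and lines $a_1,\dots,a_k$, and add further lines $a_i$ so that the $\tau_{a_i}$ separate $\Lambda$ from the other joint eigenvalues. With Grassmann variables $\theta_i$ put
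\[
Q=\sum_i\theta_i\,(\tau_{a_i}-\Lambda(a_i)),\qquad J_c=\sum_i\theta_i\,J(a_i,c).
\]
Then $Q^2=0$, $Q\Psi=0$ and $\Psi^*Q=0$, and the above symmetry says that $QJ_c=-J_cQ$. The Koszul complex defined by $Q$ is exact on $\ker\Psi^*$. Hence $J_c\Psi=\langle J_c\rangle\Psi+Q\Psi_c$ for some vector $\Psi_c$. Moving $Q$ to the left, we find by induction that $\langle J_{c_1}\cdots J_{c_k}\rangle=\langle J_{c_1}\rangle\cdots\langle J_{c_k}\rangle$. The coefficient of $\theta_1\cdots\theta_k$ gives
\begin{equation}\label{det}
\Big\langle\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,J(a_{\sigma(1)},c_1)\cdots J(a_{\sigma(k)},c_k)\Big\rangle=\det\big(\langle J(a_i,c_j)\rangle\big)_{i,j=1}^k .
\end{equation}
Divide \eqref{det} by $\prod_i\Lambda(a_i)\Lambda(c_i)$. By \eqref{ex}, the left hand side becomes a linear combination of the entries of $D_{2k}$ with coefficients independent of the state. The right hand side becomes $\det\omega(a_i,c_j)$, where $\omega(a,c)=\tr(R_{ac}^{-1}\partial_cR_{ac}\,D_2)$. For $l\ge2$, Theorems \ref{t:1} and \ref{t:2} show that correlation functions of this kind do not determine the density matrices.

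\section{Conclusions}\label{s:11}

We have shown that, among the models related to $\uq$, the factorization of correlation functions is special to rank one. For $l\ge2$ the number of algebraically independent $m$-site correlation functions grows exponentially, both over the states of finite chains and within any one solution of the reduced qKZ system. In particular, there is no basis of local operators of the inhomogeneous chain whose expectation values are polynomials in the values of finitely many functions. This is so whichever representations of the Borel subalgebra are used to build the basis.

We do not expect the bound $N_s$ to be sharp, since only a small part of the monodromy was used. The method says nothing about the exceptional values of $q$, nor about the arithmetic nature of the numbers obtained in the homogeneous limit. It would be interesting to find the exact rate of growth and to treat the other simple Lie algebras.

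\appendix

\section*{Appendix. Calculation of the connection coefficient}
\stepcounter{section}

Here we prove \eqref{gamma}. The definitions of $\iota$ and $\pi$ make sense for all $h$ in a neighbourhood of the segment $[0,1/n]$, and $\gamma$ is holomorphic there. The same is true of the right hand side of \eqref{gamma}. So we may assume that $h$ is small and positive.

For finite dimensional $\mathfrak{gl}_n$-modules $M_1$, $M_2$, $M_3$ consider the equation
\begin{equation}\label{ode}
\partial_w\psi=-h\Big(\frac{\Omega_{13}}{w}+\frac{\Omega_{23}}{w-1}\Big)\psi,\qquad1<w<\infty .
\end{equation}
The solution with the leading term $(w-1)^{-h\Omega_{23}}v$ at $1$ has the leading term $w^{-h(\Omega_{13}+\Omega_{23})}\Phi v$ at infinity. The operator
\[
\Phi=\Phi_{M_1,M_2,M_3}\colon M_1\otimes(M_2\otimes M_3)\to(M_1\otimes M_2)\otimes M_3
\]
is the KZ associator. By Drinfeld's theorem \cite{Dri} it defines a monoidal structure, so any two ways of changing the brackets in a tensor product agree. It acts as the identity on one-dimensional multiplicity spaces, since the $\Omega_{ij}$ commute there.

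Let $\mathrm{coev}_N\colon\bbC\to N\otimes N^*$ be the canonical map. Define $\gamma(M,N)\in\End_{\mathfrak{gl}_n}(M\otimes N)$ by
\begin{equation}\label{mate}
\Phi_{M,N,N^*}(1\otimes\mathrm{coev}_N)=(\gamma(M,N)\otimes1)(1\otimes\mathrm{coev}_N).
\end{equation}
This operator is natural in $M$ and $N$. The number $\gamma$ of section \ref{s:7} is the eigenvalue of $\gamma(V_\mu,\g)$ on $V_\nu$.

We first take $N=V$. The solution with the leading term $(w-1)^{nh}(1\otimes\mathrm{coev}_V)$ takes values in $\Hom_{\mathfrak{gl}_n}(V_\mu,V_\mu\otimes V\otimes V^*)=\End_{\mathfrak{gl}_n}(V_\mu\otimes V)$. This space is spanned by the projectors $\mathsf p_i$ onto the components $V_{\mu+\epsilon_i}$. On it
\[
\Omega_{12}\,\mathsf p_i=\ell_i\,\mathsf p_i,\qquad\Omega_{23}\,\mathsf p_i=-d_i\sum_j\mathsf p_j,\qquad\Omega_{12}+\Omega_{13}+\Omega_{23}=-n,
\]
where, by Weyl's formula,
\[
d_i=\frac{\dim V_{\mu+\epsilon_i}}{\dim V_\mu}=\prod_{j\ne i}\frac{\ell_i-\ell_j+1}{\ell_i-\ell_j}.
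\]
The last product vanishes if $\mu+\epsilon_i$ is not dominant. Writing $\psi=w^{nh}\sum_i\phi_i\,\mathsf p_i$, we bring \eqref{ode} to the form
\[
w\phi_i'=h\ell_i\phi_i+hf,\qquad(w-1)f=\sum_jd_j\phi_j,\qquad\phi_i\sim(w-1)^{nh}\ \text{ as }w\to1.
\]
For large $\operatorname{Re}u$ put $\hat f(u)=\int_1^\infty w^{-u-1}f(w)\,dw$, and define $\hat\phi_i$ in the same way. Then $(u-h\ell_i)\hat\phi_i(u)=h\hat f(u)$ and
\[
\frac{\hat f(u-1)}{\hat f(u)}=1+\sum_j\frac{hd_j}{u-h\ell_j}=\prod_{j=1}^n\frac{u-h\ell_j+h}{u-h\ell_j}.
\]
Since $f\sim n(w-1)^{nh-1}$, we have $\hat f(u)\sim n\Gamma(nh)\,u^{-nh}$ as $u\to+\infty$. The difference equation and this asymptotics determine $\hat f$:
\[
\hat f(u)=n\Gamma(nh)\prod_{j=1}^n\frac{\Gamma(u+1-h\ell_j)}{\Gamma(u+1-h\ell_j+h)}.
\]
The eigenvalue of $\gamma(V_\mu,V)$ on $V_{\mu+\epsilon_i}$ is the coefficient of $w^{h\ell_i}$ in $\phi_i$ at infinity. It equals the residue of $\hat\phi_i$ at $u=h\ell_i$, that is $h\hat f(h\ell_i)$. This is the number $\gamma_i(\mu)$ of \eqref{gi}. Applying the automorphism $e_{ij}\mapsto-e_{ji}$, we find that $\bar\gamma(\mu)$ is the eigenvalue of $\gamma(V_\mu,V^*)$ on $V_{\mu-\epsilon_n}$.

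Now let $N=V\otimes V^*=\g\oplus\bbC$. Apply the map \eqref{mate} first for the pair $(V_\mu,V)$ and then for the pair $(V_\mu\otimes V,V^*)$. We obtain a morphism
\[
V_\mu\to\big(((V_\mu\otimes V)\otimes V^*)\otimes V\big)\otimes V^*,
\]
which we regard as an endomorphism of $V_\mu\otimes N$. The module $V_\nu$, $\nu=\mu+\epsilon_i-\epsilon_n$, occurs in $V_\mu\otimes N$ once, and the eigenvalue on it is $\gamma_i(\mu)\bar\gamma(\mu+\epsilon_i)$.

By Drinfeld's theorem, the same morphism can be obtained in another way. We first combine the two canonical maps into a morphism $\bbC\to N\otimes N^*$. It has the form $(\eta\otimes1)\,\mathrm{coev}_N$, where $\eta\in\End_{\mathfrak{gl}_n}(N)$ does not depend on $\mu$ and acts on $\g$ as a scalar $\eta_0$. Then we apply in turn $\Phi_{V_\mu,N,N^*}$, $\Phi_{V_\mu,V,V^*}$ and $\Phi_{V_\mu\otimes N,V,V^*}$. On the component $V_\nu$ the last two act as the identity, since $V_\nu$ occurs once in $V_\mu\otimes V\otimes V^*$ and $V_\mu$ occurs once in $V_\nu\otimes V\otimes V^*$. Therefore
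\[
\gamma_i(\mu)\,\bar\gamma(\mu+\epsilon_i)=\eta_0\,\gamma .
\]
For $\mu=0$ and $i=1$ we have $\gamma=\gamma_1(0)=1$. Hence $\eta_0=\bar\gamma(\epsilon_1)$, and \eqref{gamma} follows.

\end{document}
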